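\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\capa}{\operatorname{cap}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sV}{\mathsf{V}}

\begin{document}

\title{Infinitely many gaps and convergent band asymptotics for linear surface waves in periodic channels}
\author{Claude}
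\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study linear water waves in a periodic chain of containers which communicate through submerged apertures. Bakharev, Ruotsalainen and Taskinen proved that any given finite number of spectral gaps opens when the size $\epsilon$ of the apertures is small, and they located the bands up to $O(\epsilon^{3/2})$. We prove that there are infinitely many gaps for every aperture, small or not. If the walls meet the free surface transversally, the whole spectrum has finite Lebesgue measure, and we find the asymptotics of this measure. The endpoints of all bands, including those generated by multiple eigenvalues, are given by convergent series. The error in the first order formula is $O(\epsilon^2)$, which is optimal. Finally, for every container and a generic shape of the aperture, the spectrum is purely absolutely continuous for all but countably many $\epsilon$.
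\end{abstract}

\section{Introduction}
\subsection{Overview of the results}

A periodic channel transmits surface waves only at frequencies lying in certain bands. The basic questions are how many gaps separate the bands, where the bands lie, and whether a band can collapse to a point, in which case it corresponds to trapped waves. We refer to \cite{Ku} for the general theory.

For water waves, gaps have usually been opened by making a geometric parameter small. Gently corrugated bottoms are treated in \cite{CNR,CGLS,LMS}, and ponds joined by thin or shallow canals in \cite{Na,CCNT,NT}. These arguments produce one gap, or a prescribed finite number of gaps, once the parameter is small enough.

Our starting point is the work \cite{BRT} of Bakharev, Ruotsalainen and Taskinen. Their channel is a chain of identical containers, coupled through apertures $P+\epsilon\theta$ in the common walls. Its spectrum is
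\begin{equation}\label{bands}
\sigma^\epsilon=\bigcup_{k\ge1}\Upsilon_k^\epsilon,\qquad
\Upsilon_k^\epsilon=\{\Lambda_k^\epsilon(\eta):\eta\in[0,2\pi)\},
\end{equation}
where $\eta$ is the Floquet parameter. Let $\Lambda_k^0$ be the eigenvalues of one closed container. It is shown in \cite[Theorem 3.1, Corollary 3.2]{BRT} that $0\le\Lambda_k^\epsilon(\eta)-\Lambda_k^0\le C_k\epsilon$ for $\epsilon<\epsilon_k$, so that the number of gaps exceeds any given bound for small $\epsilon$. The main results, \cite[Theorems 3.5 and 3.6]{BRT}, give the term of order $\epsilon$ with an error $O(\epsilon^{3/2})$. They imply that $\Upsilon_k^\epsilon$ is not a point for small $\epsilon$, provided that $\Lambda_k^0$ is simple and its eigenfunction does not vanish at the points $P^0,P^1$ to which the two apertures of the container shrink. We strengthen each of these three conclusions.

First, \emph{there are infinitely many gaps for every aperture} (Corollary \ref{cor:gaps}). Indeed, by Theorem \ref{th:measure} the integral of $(1+\lambda)^{-1}$ over the whole spectrum is at most a constant times the capacity of the aperture. If the walls meet the free surface transversally, the same holds for the Lebesgue measure of the spectrum, and Theorem \ref{th:total} gives
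\[
|\sigma^\epsilon|=4\pi\capa(\theta)\,\epsilon\sum_{\Lambda}|\cE_\Lambda(P^0,P^1)|+o(\epsilon).
\]
Here $\Lambda$ runs over the distinct eigenvalues of the container and $\cE_\Lambda$ is the reproducing kernel of the eigenspace. We know of no earlier result of this kind for the present model.

Second, \emph{the asymptotic series converge, and the optimal error is} $O(\epsilon^2)$ (Theorem \ref{th:position}). For a simple eigenvalue we compute the term of order $\epsilon^2$. For an eigenvalue of any multiplicity we find the exact order $\epsilon^{1+2n}$ of each perturbed eigenvalue, without non-degeneracy assumptions. The closest earlier result is due to Borisov \cite{Bo}. For a planar Schr\"odinger operator with small windows he obtained, under a non-degeneracy condition, the leading terms of the two highest band functions issuing from a multiple eigenvalue.

Third, \emph{generically no band degenerates} (Theorem \ref{th:ac}). For every container, every $P$ and a generic $\theta$, the spectrum is purely absolutely continuous at all frequencies, except for countably many $\epsilon$. For a mirror symmetric container there are no exceptions. We do not know whether exceptions occur at all. The analogous question for smooth periodic elliptic operators is also open, see \cite{Ku,FH}.

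Several ideas come from elsewhere. Capacities weighted by an eigenfunction, and the splitting of an eigenspace by orders of vanishing, were used for small Dirichlet holes in \cite{AFHL,ALM}. Obtaining analyticity in $\epsilon$ from a rescaled integral equation is the method of Lanza de Cristoforis \cite{La}. Fu and Huang \cite{FH} excluded flat bands for generic periodic coefficients by following analytic eigenvalue branches to a singular limit. We use the same principle, but only the aperture may be varied here, and our limit is a thin curved slit. The symmetric case is an adaptation of Friedlander's argument \cite{Fr}.

Section \ref{sec:form} fixes the setting. In Section \ref{sec:proc} we derive an exact formula for the effect of the aperture and expand it. The main theorems are stated and proved in Section \ref{sec:main}.

\subsection{Statement of the problem, operator theoretic tools}\label{sec:form}

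We write $x=(x_1,s)$ with $s=(x_2,x_3)$. The $x_3$-axis points upwards.

\begin{definition}
The \emph{container} is a bounded connected Lipschitz domain $\varpi\subset\{0<x_1<1,\ x_3<0\}$ whose free surface $\gamma=\partial\varpi\cap\{x_3=0\}$ has positive area. We fix a connected open set $\cW\subset\{s\in\R^2:x_3<0\}$ such that $\varpi$ coincides with the slab $\{0<x_1<1\}$ near each point of $\{0,1\}\times\cW$. An \emph{aperture} is a non-empty open set $\omega$ with compact closure in $\cW$. The \emph{channel} is
\[
\Pi=\bigcup_{j\in\mathbb Z}\big((\varpi+(j,0,0))\cup(\{j\}\times\omega)\big),
\]
and $\Gamma$ is its free surface. The container is \emph{transversal} if its double $\widehat\varpi$ is a Lipschitz domain. Here $\widehat\varpi$ is the interior of the union of $\overline\varpi$ and its mirror image in $\{x_3=0\}$.
\end{definition}

Small apertures have the form $\omega=P+\epsilon\theta$, where $P\in\cW$ and $\theta\subset\R^2$ is a bounded domain. No smoothness of $\partial\theta$ is needed. In this case we add a superscript $\epsilon$, as in \eqref{bands}, and put $P^j=(j,P)$. A number $\epsilon_*>0$ is \emph{admissible} if $P+\epsilon\overline\theta\subset\cW$ for $0\le\epsilon\le\epsilon_*$. In all estimates the apertures lie in an arbitrary fixed compact set $K\subset\cW$. Constants may depend on $\varpi$ and $K$, but not on $\omega$ or $\eta$, unless stated otherwise.

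The water-wave problem is
\[
\Delta u=0\ \text{in }\Pi,\qquad \partial_3u=\lambda u\ \text{on }\Gamma,\qquad \partial_nu=0\ \text{on }\partial\Pi\setminus\Gamma .
\]
Its spectrum $\sigma$ is that of the self-adjoint operator $\cA$ in $L^2(\Gamma)$ generated by the closed form $\phi\mapsto\min\{\|\nabla u;L^2(\Pi)\|^2: u\in H^1(\Pi),\ u|_\Gamma=\phi\}$. For $U\in H^1(\varpi)$ put
\[
J_\eta U(s)=U(0,s)-e^{-i\eta}U(1,s),\qquad s\in\cW .
\]
The Gelfand transform decomposes $\cA$ into the direct integral of the operators $\cA(\eta)$ in $L^2(\gamma)$ with the forms
\begin{equation}\label{fibre}
\phi\mapsto\min\{\|\nabla U;L^2(\varpi)\|^2:\ U|_\gamma=\phi,\ J_\eta U=0\text{ a.e. on }\omega\}.
\end{equation}
These have compact resolvents. Their eigenvalues $\Lambda_1(\eta)\le\Lambda_2(\eta)\le\dots$ are those of the problem
\begin{equation}\label{model}
(\nabla U,\nabla V)_\varpi=\Lambda(U,V)_\gamma,\qquad J_\eta U=J_\eta V=0\text{ on }\omega,
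\end{equation}
and $\sigma$ is the union of their ranges $\Upsilon_k$; see \cite[Section 1]{BRT}.

We give $H^1(\varpi)$ the scalar product $\langle U,V\rangle=(\nabla U,\nabla V)_\varpi+(U,V)_\gamma$. Let $H^1_\gamma$ be the subspace of functions vanishing on $\gamma$, and let $\cH$ be its orthogonal complement. The elements of $\cH$ are harmonic and satisfy the Neumann condition off $\gamma$. The trace map $\iota:\cH\to L^2(\gamma)$ is compact and injective with dense range, and we use it to regard $\cH$ as a subspace of $L^2(\gamma)$.

The \emph{limit problem} is given by the form $a[U]=\|\nabla U;L^2(\varpi)\|^2$ on $\cH$. It has eigenvalues $0=\Lambda_1^0<\Lambda_2^0\le\dots$ and real eigenfunctions $U_k^0$, orthonormal in $L^2(\gamma)$. The functions $(1+\Lambda_k^0)^{-1/2}U_k^0$ form an orthonormal basis of $\cH$. We put
\[
\cE_\Lambda(x,y)=\sum_{k:\,\Lambda_k^0=\Lambda}U_k^0(x)U_k^0(y).
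\]

We use \emph{Rellich's theorem} in the following form \cite[Ch.~VII, Theorem 3.9 and Remark 4.22]{Ka}. Let $\sB(t)$ be bounded self-adjoint operators in $\cH$, real-analytic in $t$ near a compact interval and non-negative on it. Then the eigenvalues of the form $a+\langle\sB(t)\cdot,\cdot\rangle$ can be enumerated by functions $\lambda_i(t)$ analytic near that interval, called \emph{branches}. Moreover, for a suitable $L^2(\gamma)$-orthonormal basis of eigenfunctions $\phi_i(t)$,
\begin{equation}\label{HF}
\lambda_i'(t)=\langle\sB'(t)\phi_i(t),\phi_i(t)\rangle .
\end{equation}

Let $N$ be the set of points of $\varpi$ within a small fixed distance of $\{0,1\}\times K$.

\begin{lemma}\label{lem:loc}
There is a neighbourhood $\mathcal O\subset\mathbb C^2$ of $K$ such that, for $U\in\cH$ and $j=0,1$, the function $U(j,\cdot)$ extends holomorphically to $\mathcal O$ and
\[
\sup_{\mathcal O}|U(j,\cdot)|\le C\|U;L^2(N)\|,\qquad \sup_N|U|\le C\|U;\cH\| .
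\]
If $U(j,\cdot)$ vanishes on a non-empty open subset of $\cW$, then $U=0$.
\end{lemma}

\begin{proof}
The even reflection of $U$ across $\{j\}\times\cW$ is harmonic. The estimates are the usual interior estimates, which follow from the Poisson formula in small balls. The last assertion is uniqueness for the Cauchy problem.
\end{proof}

Some results take a stronger form under the condition
\begin{equation}\label{T}
\sum_k|U_k^0(x)|^2<\infty\quad\text{for some }x\in\varpi\cup(\{0,1\}\times\cW).
\end{equation}

\begin{lemma}\label{lem:T}
If \eqref{T} holds, then $\sum_k|U_k^0(x)|^2$ is bounded on $\overline N$. Every transversal container satisfies \eqref{T}.
\end{lemma}

\begin{proof}
The sum is the squared norm of the functional $\cH\ni U\mapsto U(x)$ with respect to the norm of $L^2(\gamma)$. Given a real $U\in\cH$, let $\widetilde U\in\cH$ have the trace $|U|$ on $\gamma$. The weak maximum principle gives $|U|\le\widetilde U$. Harnack's inequality, with reflection at the walls, gives $\sup_N\widetilde U\le C\widetilde U(x)$. This proves the first assertion.

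Let $\varpi$ be transversal and $x^0\in\varpi$. Take a real $F\in C_0^\infty(\varpi)$, supported in a small ball about $x^0$, radial and with integral one. Then $U(x^0)=(U,F)_\varpi$ for $U\in\cH$. Extend $F$ to an odd function of $x_3$, and let $g$ be the odd solution of the Neumann problem for $-\Delta g=F$ in $\widehat\varpi$. It has an odd extension in $H^1(\R^3)$, so $g|_\varpi\in H^1_\gamma$.

The function $g$ is the sum of a smooth Newtonian potential and a harmonic function with Neumann data in $L^2(\partial\widehat\varpi)$. In a bounded Lipschitz domain the gradient of such a harmonic function has a square integrable non-tangential maximal function (\cite{JK}; see \cite{Mi} for arbitrary topology). Area measure on a plane is a Carleson measure in $\widehat\varpi$, with a constant independent of the plane. Carleson's inequality \cite[Ch.~II, \S2]{St} therefore gives a constant $M$ with
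\[
\|\nabla g;L^2(\varpi\cap\{x_3=t\})\|\le M\qquad\text{for all }t<0.
\]
For $V\in C^\infty(\overline\varpi)$, test the equation for $g$ with $V\min\{1,|x_3|/\delta\}$, extended by zero to $x_3\ge0$. Letting $\delta\to0$ we obtain
\[
|(V,F)_\varpi-(\nabla V,\nabla g)_\varpi|
\le\limsup_{\delta\to0}\frac1\delta\int_{\varpi\cap\{x_3>-\delta\}}|V\partial_3g|\,dx\le M\|V;L^2(\gamma)\| .
\]
The resulting bound extends to $V\in H^1(\varpi)$ by density. For $V\in\cH$ its left-hand side is $|V(x^0)|$.
\end{proof}

\section{The asymptotic procedure}\label{sec:proc}
\subsection{Reduction to the aperture}

Let $C_0(\omega)$ be the space of continuous functions with compact support in a bounded open set $\omega\subset\R^2$. Define the quadratic forms
\[
v[\varphi]=\iint\frac{\varphi(t)\overline{\varphi(s)}}{\pi|s-t|}\,ds\,dt,\qquad
c_\omega[f]=\sup_{0\ne\varphi\in C_0(\omega)}\frac{|(f,\varphi)_\omega|^2}{v[\varphi]} .
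\]
Then $c_\omega[1]=\pi\capa(\omega)$, where $\capa(\omega)$ is the Newtonian capacity of $\{0\}\times\omega$. As in \cite{BRT}, it is normalized so that the equilibrium potential behaves like $\capa(\omega)/|x|$ at infinity. A change of variables gives
\begin{equation}\label{scale}
c_{P+\epsilon\theta}[f]=\epsilon\,c_\theta[f(P+\epsilon\,\cdot)] .
\end{equation}

We need an elementary duality. If $\mathcal L$ is a linear space of bounded functionals on a Hilbert space and $W_0$ is a vector, then
\begin{equation}\label{dual}
\min\{\|W\|^2:\ \ell(W)=\ell(W_0)\ \text{for all }\ell\in\mathcal L\}
=\sup_{0\ne\ell\in\mathcal L}\frac{|\ell(W_0)|^2}{\|\ell\|^2}.
\end{equation}
Both sides are the squared norm of the projection of $W_0$ onto the closed span of the Riesz representatives. On the homogeneous space $\dot H^1(\R^3)$ the functional $Z\mapsto(Z(0,\cdot),\varphi)_\omega$ has squared norm $v[\varphi]/4$. Hence, for $f$ of class $C^1$ near $\overline\omega$,
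\begin{equation}\label{cmin}
c_\omega[f]=\tfrac14\min\{\|\nabla Z;L^2(\R^3)\|^2:\ Z\in\dot H^1(\R^3),\ Z(0,\cdot)=f\text{ on }\omega\}.
\end{equation}
Insert here the product of a compactly supported extension of $f$ and the minimizer for the function $1$. The embedding $\dot H^1\subset L^6$ yields
\begin{equation}\label{cbound}
c_\omega[f]\le C\capa(\omega)\,\|f;C^1(K')\|^2,\qquad\omega\subset K,
\end{equation}
where $K'$ is any fixed compact neighbourhood of $K$.

\begin{lemma}\label{lem:red}
There are real-analytic functions $R_{ij}$ on $\cW\times\cW$, depending only on the container, with the following property. Put
\begin{gather*}
R_\eta=R_{00}+R_{11}-e^{i\eta}R_{01}-e^{-i\eta}R_{10},\\
r_\eta[\varphi]=\iint R_\eta(s,t)\varphi(t)\overline{\varphi(s)}\,ds\,dt .
\end{gather*}
Then the form \eqref{fibre} has domain $\cH$ and equals $a+b$, where
\begin{equation}\label{b}
b[U]=\sup_{0\neq\varphi\in C_0(\omega)}\frac{|(J_\eta U,\varphi)_\omega|^2}{v[\varphi]+r_\eta[\varphi]} .
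\end{equation}
We have $v+r_\eta\ge cv$ with $c>0$, and for all $\omega\subset K$ and $U\in\cH$
\begin{gather}
0\le b[U]\le C_*\capa(\omega)\,\|U;L^2(N)\|^2,\label{bN}\\
\big|b[U]-c_\omega[J_\eta U]\big|\le C\capa(\omega)\,c_\omega[J_\eta U].\label{brel}
\end{gather}
\end{lemma}

\begin{proof}
We first construct the Green function with the Dirichlet condition on $\gamma$ and the Neumann condition elsewhere. For $y=(j,t)$, $j=0,1$, $t\in\cW$, let $y^*$ be the mirror image of $y$ in $\{x_3=0\}$ and put
\[
\Phi_y(x)=\frac1{2\pi|x-y|}-\frac1{2\pi|x-y^*|}.
\]
Set $G(\cdot,y)=\Phi_y+\rho_y$, where $\rho_y\in H^1_\gamma$ is defined by
\[
(\nabla\rho_y,\nabla W)_\varpi=-\int_{\partial\varpi\setminus\{x_1=j\}}\partial_n\Phi_y\,\overline W,\qquad W\in H^1_\gamma .
\]
The surface of integration is at a positive distance from $y$, so $\rho_y$ is analytic in $t$ with values in $H^1_\gamma$. Near $\{i\}\times\cW$ the function $G(x,y)-\delta_{ij}(2\pi|x-y|)^{-1}$ is harmonic in $x$ and has zero normal derivative. Let $R_{ij}(s,t)$ be its value at $x=(i,s)$. By reflection, as in Lemma \ref{lem:loc}, $R_{ij}$ is jointly analytic.

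The jump relation for the single layer potential shows that
\[
W_\varphi=\int\big(G(\cdot,(0,t))-e^{i\eta}G(\cdot,(1,t))\big)\varphi(t)\,dt\in H^1_\gamma
\]
represents the functional $W\mapsto(J_\eta W,\varphi)_\omega$ on $H^1_\gamma$. The squared norm of this functional is thus $(J_\eta W_\varphi,\varphi)_\omega=v[\varphi]+r_\eta[\varphi]$. In particular the kernel $R_\eta$ is Hermitian. By orthogonality, the value of \eqref{fibre} at $U\in\cH$ is
\[
a[U]+\min\{\|\nabla W;L^2(\varpi)\|^2:\ W\in H^1_\gamma,\ J_\eta W=J_\eta U\text{ on }\omega\}.
\]
An admissible $W$ is obtained by cutting off $U$ near $\gamma$. So \eqref{dual} gives \eqref{b}.

Let $\chi\in C_0^\infty(\{x_1<1/2,\ x_3<0\})$ equal one near $\{0\}\times K$. The map $Z\mapsto\chi Z|_\varpi$ is bounded from $\dot H^1(\R^3)$ to $H^1_\gamma$, and $J_\eta(\chi Z)=Z(0,\cdot)$ on $K$. Comparing the norms of the two functionals gives $v+r_\eta\ge cv$. Hence $b[U]\le c^{-1}c_\omega[J_\eta U]$, and \eqref{bN} follows from \eqref{cbound} and Lemma \ref{lem:loc}.

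Finally, \eqref{cbound} means that $|(f,\varphi)_\omega|\le C(\capa(\omega)v[\varphi])^{1/2}\|f;C^1(K')\|$. Apply this in the variable $t$ to $R_\eta$ and $\nabla_sR_\eta$, and then in the variable $s$. We get $|r_\eta[\varphi]|\le C\capa(\omega)v[\varphi]$. Together with $v+r_\eta\ge cv$ this proves \eqref{brel}.
\end{proof}

To vary the shape of the aperture, fix an integer $p\ge1$. Consider the Banach space of $C^p$ maps $\Psi:\R^2\to\R^2$ with finite norm $|\Psi(0)|+\sum_{1\le|\alpha|\le p}\sup|\partial^\alpha\Psi|$. The maps with $\inf\det D\Psi>0$ form an open set, and they are bi-Lipschitz diffeomorphisms by Hadamard's inverse function theorem. Let $\cD$ be the connected component of the identity in this set. Until Section \ref{sec:ac} only $\Psi=\mathrm{id}$ is needed.

\begin{lemma}\label{lem:an}
For $\omega=P+\epsilon\Psi(\theta)$ write $b[U]=\langle\sB U,U\rangle$. Then $\sB$ extends to a family of bounded self-adjoint operators in $\cH$ which vanishes at $\epsilon=0$ and is real-analytic in $(\epsilon,\eta,\Psi)$ near every point with $\epsilon\ge0$, $\Psi\in\cD$ and $P+\epsilon\Psi(\overline\theta)\subset\cW$.
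\end{lemma}

\begin{proof}
Let $X$ be the completion of $C_0(\theta)$ in the norm $v^{1/2}$. In \eqref{b} substitute $s=s(\xi)=P+\epsilon\Psi(\xi)$ and $\varphi(s)\,ds=\psi(\xi)\,d\xi$. This gives
\begin{equation}\label{B}
\sB=\epsilon\,\sJ^*(\sV+\epsilon\sR)^{-1}\sJ,
\end{equation}
where $\sJ:\cH\to X$ and $\sV,\sR:X\to X$ are defined by
\begin{gather*}
(\sJ U,\psi)_X=\int J_\eta U(s(\xi))\overline{\psi(\xi)}\,d\xi,\qquad
(\sV\psi,\psi)_X=\iint\frac{\psi(\zeta)\overline{\psi(\xi)}\,d\xi\,d\zeta}{\pi|\Psi(\xi)-\Psi(\zeta)|},\\
(\sR\psi,\psi)_X=\iint R_\eta(s(\xi),s(\zeta))\psi(\zeta)\overline{\psi(\xi)}\,d\xi\,d\zeta .
\end{gather*}
By Lemmas \ref{lem:loc} and \ref{lem:red}, the integrals defining $\sJ$ and $\sR$ are holomorphic for complex parameters near the given point. By \eqref{cbound}, applied to $\theta$ once for $\sJ$ and twice for $\sR$, these operators are locally uniformly bounded. Hence they are holomorphic in the operator norm.

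The number $(\sV\psi,\psi)_X/4$ is the squared norm of $Z\mapsto(Z(0,\cdot),\psi)_\theta$ with respect to the transformed Dirichlet integral
\[
\int_{\R^3}\big(|\partial_1Z|^2+|(D\Psi)^{-\top}\nabla_\xi Z|^2\big)\det D\Psi\,dx_1d\xi .
\]
Its coefficients are uniformly elliptic and analytic in $\Psi$ with values in $L^\infty$. Therefore $\sV$ is bounded, positive definite and analytic in $\Psi$. For $\epsilon>0$ we have $\sV+\epsilon\sR\ge c\sV$ by Lemma \ref{lem:red}. So the inverse in \eqref{B} exists and is analytic near all the points in question, including those with $\epsilon=0$.
\end{proof}

The proof does not use the connectedness of $\theta$. Thus $\sB$ is analytic in $\eta$ for every aperture. Also $(\cA(\eta)+1)^{-1}=\iota(I+\sB)^{-1}\iota^*$ is analytic in all the parameters. If $\Lambda=\Lambda_k^0=\dots=\Lambda_{k+m-1}^0$ has multiplicity $m$, the Riesz projection therefore shows that the coefficients of
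\begin{equation}\label{Q}
Q(\lambda;\epsilon,\eta,\Psi)=\prod_{j=1}^m\big(\lambda-\Lambda^\epsilon_{k+j-1}(\eta)\big)
\end{equation}
extend analytically to all real $\eta$ and all $(\epsilon,\Psi)$ in a neighbourhood of $\{0\}\times\cD$.

\subsection{The case of a simple eigenvalue}

Let $\psi_0,\psi_1,\psi_2\in X$ represent the functions $1,\xi_1,\xi_2$, so that for example $(\psi_0,\psi)_X=\int\overline\psi$. Put
\[
\kappa=\|\psi_0;X\|^2=\pi\capa(\theta),\qquad
\mathbf d=\big((\psi_1,\psi_0)_X,(\psi_2,\psi_0)_X\big)\in\R^2 .
\]
Thus $\mathbf d/\kappa$ is the barycentre of the equilibrium measure of $\theta$. We abbreviate $f_l=J_\eta U_l^0$.

\begin{proposition}\label{pr:simple}
Let $\Lambda_k^0$ be simple. Then $\Lambda_k^\epsilon(\eta)$ extends to an analytic function of $(\epsilon,\cos\eta)$ near $\{0\}\times[-1,1]$. In the convergent series
\[
\Lambda_k^\epsilon(\eta)=\Lambda_k^0+\sum_{n\ge1}\epsilon^n\Lambda_k^{(n)}(\eta)
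\]
the first coefficient is $\Lambda_k^{(1)}=\kappa|f_k(P)|^2$, and the second is
\begin{equation}\label{second}
\begin{split}
\Lambda_k^{(2)}={}&2\operatorname{Re}\big(\overline{f_k(P)}\,\mathbf d\cdot\nabla f_k(P)\big)\\
&-\kappa^2|f_k(P)|^2\Big(R_\eta(P,P)+\sum_{l\ne k}\frac{|f_l(P)|^2}{\Lambda_l^0-\Lambda_k^0}\Big).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
Analyticity in $(\epsilon,\eta)$ is \eqref{Q} with $m=1$. The eigenvalue is $2\pi$-periodic in $\eta$, and it is even by complex conjugation in \eqref{model}. So it is analytic in $\cos\eta$.

In \eqref{B} we now have $\sV=I$ and, with $f=J_\eta U$,
\begin{gather*}
\sJ U=f(P)\psi_0+\epsilon\nabla f(P)\cdot(\psi_1,\psi_2)+O(\epsilon^2),\\
\sR=R_\eta(P,P)(\cdot,\psi_0)_X\psi_0+O(\epsilon).
\end{gather*}
Hence $b=\epsilon b_1+\epsilon^2b_2+O(\epsilon^3)$ as bounded forms on $\cH$, where
\begin{gather*}
b_1[U]=\kappa|f(P)|^2,\\
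b_2[U]=2\operatorname{Re}\big(\overline{f(P)}\,\mathbf d\cdot\nabla f(P)\big)-\kappa^2R_\eta(P,P)|f(P)|^2 .
\end{gather*}
The Rayleigh--Schr\"odinger formulas give $\Lambda_k^{(1)}=b_1[U_k^0]$ and
\[
\Lambda_k^{(2)}=b_2[U_k^0]-\sum_{l\ne k}\frac{|b_1(U_k^0,U_l^0)|^2}{\Lambda_l^0-\Lambda_k^0},
\]
which is \eqref{second}. The sum converges absolutely, since $\sum_l|f_l(P)|^2/(1+\Lambda_l^0)$ is the squared norm of the functional $U\mapsto J_\eta U(P)$ on $\cH$.
\end{proof}

\subsection{The case of a multiple eigenvalue}

Let $\Lambda=\Lambda_k^0=\dots=\Lambda_{k+m-1}^0$ have multiplicity $m\ge1$. Let $E$ be its eigenspace, with the scalar product of $L^2(\gamma)$. The next result has a small \emph{relative} error, so it determines the leading term of each eigenvalue, however small that term is. It holds for apertures of any shape.

\begin{proposition}\label{pr:rel}
Let $\nu_1\le\dots\le\nu_m$ be the eigenvalues of the form $U\mapsto c_\omega[J_\eta U]$ on $E$. If $\omega\subset K$ and $\capa(\omega)$ is small enough, then
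\[
|\Lambda_{k+j-1}(\eta)-\Lambda-\nu_j|\le C_k\capa(\omega)\,\nu_j,\qquad j=1,\dots,m .
\]
\end{proposition}

\begin{proof}
Put $\tau=\capa(\omega)$, so that $0\le\sB\le C\tau$ by \eqref{bN}. Let $2\varrho$ be the distance from $\Lambda$ to the other limit eigenvalues, and let $|\lambda-\Lambda|\le\varrho$. The number of eigenvalues of $\cA(\eta)$ below $\lambda$ is the negative index of the form $a+b-\lambda(\cdot,\cdot)_\gamma$ on $\cH=E\oplus E^\perp$. Only $b$ couples the two summands.

Let $\mathsf D$ be the operator representing this form on $E^\perp$. For $b=0$ its eigenvalues are the numbers $(\Lambda_l^0-\lambda)/(1+\Lambda_l^0)$ with $\Lambda_l^0\ne\Lambda$. So for small $\tau$ it has a uniformly bounded inverse and negative index $k-1$. Completing the square, we see that the total index is $k-1$ plus the negative index of the form
\[
(\Lambda-\lambda)\|U;L^2(\gamma)\|^2+b[U]-\langle\mathsf D^{-1}\mathsf P\sB U,\mathsf P\sB U\rangle,\qquad U\in E,
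\]
where $\mathsf P$ is the projection onto $E^\perp$. Since $\sB\ge0$, we have $\|\sB U;\cH\|^2\le\|\sB\|\,b[U]$. The last term is therefore at most $C_k\tau\,b[U]$ in modulus.

Let $\beta_1\le\dots\le\beta_m$ be the eigenvalues of $b$ on $E$; they are $O(\tau)$. The index of the form on $E$ lies between the number of $j$ with $(1+C_k\tau)\beta_j<\lambda-\Lambda$ and the number of $j$ with $(1-C_k\tau)\beta_j<\lambda-\Lambda$. Thus $|\Lambda_{k+j-1}(\eta)-\Lambda-\beta_j|\le C_k\tau\beta_j$. Finally, $|\beta_j-\nu_j|\le C\tau\nu_j$ by \eqref{brel} and the min-max principle.
\end{proof}

For small apertures, let $E_n(\eta)$ consist of those $U\in E$ for which $J_\eta U(s)=O(|s-P|^n)$ as $s\to P$. Define
\begin{equation}\label{nj}
n_j(\eta)=\sup\{n\ge0:\dim E_n(\eta)\ge j\},\qquad j=1,\dots,m .
\end{equation}

\begin{lemma}\label{lem:order}
Let $\omega=P+\epsilon\theta$ with $\epsilon$ small. If $n_j(\eta)\ge n$, then $\nu_j\le C_{k,n}\epsilon^{1+2n}$. If $n_j(\eta)=n<\infty$, then $\nu_j\ge c\,\epsilon^{1+2n}$, where $c>0$ and the range of $\epsilon$ may depend on $\eta$. If $n_j(\eta)=\infty$, then $\nu_j=0$.
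\end{lemma}

\begin{proof}
On the unit sphere of $E_n(\eta)$ the function $J_\eta U(P+\epsilon\,\cdot)$ is $O(\epsilon^n)$ in $C^1$ on bounded sets. The upper bound follows from \eqref{scale}, \eqref{cbound} and the min-max principle.

If $n_j(\eta)=n$, the space $E\ominus E_{n+1}(\eta)$ has dimension at least $m-j+1$. On its unit sphere the Taylor polynomial of degree $n$ of $J_\eta U$ at $P$ stays away from zero. So $J_\eta U(P+\epsilon\,\cdot)$ is a polynomial of degree at most $n$ and norm at least $c\epsilon^n$, plus a remainder which is $O(\epsilon^{n+1})$ in $C^1$. Since $c_\theta^{1/2}$ is a norm on these polynomials, the lower bound follows.

If $n_j(\eta)=\infty$, then by analyticity $J_\eta$ vanishes on a subspace of dimension $j$.
\end{proof}

\section{Existence and position of spectral gaps}\label{sec:main}
\subsection{Existence of infinitely many gaps}

The first theorem controls all bands at once and requires no smallness.

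\begin{theorem}\label{th:measure}
For every aperture $\omega\subset K$ we have $\Lambda_k(\eta)\ge\Lambda_k^0$ and
\begin{equation}\label{logsum}
\int_\sigma\frac{d\lambda}{1+\lambda}\le\sum_{k=1}^\infty\max_\eta\log\frac{1+\Lambda_k(\eta)}{1+\Lambda_k^0}\le C\capa(\omega).
\end{equation}
If \eqref{T} holds, in particular if the container is transversal, then
\begin{equation}\label{sum}
|\sigma|\le\sum_{k=1}^\infty\max_\eta\big(\Lambda_k(\eta)-\Lambda_k^0\big)\le C\capa(\omega).
\end{equation}
\end{theorem}

The set $\sigma$ is closed and unbounded, and by \eqref{logsum} it contains no half-line. This gives the following consequence.

\begin{corollary}\label{cor:gaps}
For every container and every aperture, the spectrum has infinitely many gaps.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{th:measure}]
We adapt the classical summation of eigenvalue shifts under a trace class perturbation. For $\tau\ge0$ let $\mu_1(\tau)\le\mu_2(\tau)\le\dots$ be the eigenvalues of the form $a[U]+\tau\|U;L^2(N)\|^2$ on $\cH$. They do not depend on $\eta$. By \eqref{bN},
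\begin{equation}\label{sandwich}
\Lambda_k^0=\mu_k(0)\le\Lambda_k(\eta)\le\mu_k(C_*\capa(\omega)).
\end{equation}
Let $\alpha=1$, or let $\alpha=0$ and assume \eqref{T}. Put
\[
w(\lambda)=\int_0^\lambda\frac{dt}{(1+t)^{\alpha}},\qquad
S_k=\frac{\|U_k^0;L^2(N)\|^2}{(1+\Lambda_k^0)^{\alpha}} .
\]
If $\phi_k$ are $L^2(\gamma)$-orthonormal eigenfunctions for $\mu_k(\tau)$, we claim that
\begin{equation}\label{bessel}
\sum_k\frac{|\phi_k(x)|^2}{(1+\mu_k(\tau))^\alpha}\le\sum_k\frac{|U_k^0(x)|^2}{(1+\Lambda_k^0)^\alpha}\le C,\qquad x\in N .
\end{equation}
For $\alpha=0$ this is Bessel's inequality in $L^2(\gamma)$ together with Lemma \ref{lem:T}. For $\alpha=1$ the middle sum is the squared norm of $U\mapsto U(x)$ on $\cH$, which is bounded by Lemma \ref{lem:loc}. The functions $(1+\mu_k)^{-1/2}\phi_k$ are orthonormal for the larger scalar product $\langle\cdot,\cdot\rangle+\tau(\cdot,\cdot)_N$, for which the norm of this functional is no larger. So Bessel's inequality applies again. In particular $\sum_kS_k<\infty$.

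By the min-max principle the functions $\mu_k$ are locally Lipschitz. By Rellich's theorem and \eqref{HF}, for all but countably many $\tau$ we have $\mu_k'(\tau)=\|\phi_k;L^2(N)\|^2$ with a suitable basis $(\phi_k)$. Integrating \eqref{bessel} over $N$ and then in $\tau$ gives
\begin{equation}\label{trace}
\sum_k\big(w(\mu_k(\tau))-w(\Lambda_k^0)\big)\le\tau\sum_kS_k .
\end{equation}
With \eqref{sandwich} this proves \eqref{logsum} and \eqref{sum}.
\end{proof}

\subsection{Asymptotic position and total length of the bands}

In this section $\omega=P+\epsilon\theta$ and $\kappa=\pi\capa(\theta)$.

\begin{theorem}\label{th:position}
Let $\Lambda=\Lambda_k^0=\dots=\Lambda_{k+m-1}^0$ be a limit eigenvalue of multiplicity $m\ge1$, and put $\cE_{ij}=\cE_\Lambda(P^i,P^j)$. The following holds for small $\epsilon$.
\begin{itemize}
\item[\rm(i)] Uniformly in $\eta$,
\[
\Lambda_{k+m-1}^\epsilon(\eta)=\Lambda+\epsilon\kappa(\cE_{00}+\cE_{11}-2\cE_{01}\cos\eta)+O(\epsilon^2).
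\]
Consequently
\begin{gather*}
\Upsilon_{k+m-1}^\epsilon=[\Lambda+A_\Lambda\epsilon+O(\epsilon^2),\ \Lambda+B_\Lambda\epsilon+O(\epsilon^2)],\\
A_\Lambda=\kappa(\cE_{00}+\cE_{11}-2|\cE_{01}|),\qquad B_\Lambda=\kappa(\cE_{00}+\cE_{11}+2|\cE_{01}|).
\end{gather*}
The other $m-1$ bands lie in $[\Lambda,\Lambda+C_k\epsilon^3]$.
\item[\rm(ii)] For each fixed $\eta$ and $j=1,\dots,m$, the difference $\Lambda_{k+j-1}^\epsilon(\eta)-\Lambda$ is a convergent power series in $\epsilon$ on an interval which may depend on $\eta$. Its lowest term has degree exactly $1+2n_j(\eta)$, see \eqref{nj}. It vanishes identically if $n_j(\eta)=\infty$.
\item[\rm(iii)] The endpoints of all $m$ bands are convergent power series in $\epsilon^{1/q}$ for some $q\in\mathbb N$. If $m=1$ and $\cE_{01}\ne0$, then $\Lambda_k^\epsilon$ is strictly monotone on $[0,\pi]$, and the endpoints are the power series of Proposition \ref{pr:simple} at $\eta=0$ and $\eta=\pi$.
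\item[\rm(iv)] The errors $O(\epsilon^2)$ in {\rm(i)} cannot in general be replaced by $o(\epsilon^2)$, even for a rectangular container, a circular aperture and $m=1$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By \eqref{scale} and \eqref{cbound}, $c_\omega[J_\eta U]=\epsilon\kappa|J_\eta U(P)|^2+O(\epsilon^2)$ on the unit sphere of $E$. The largest eigenvalue of the form $|J_\eta U(P)|^2$ on $E$ is
\[
\sum_{l=k}^{k+m-1}|f_l(P)|^2=\cE_{00}+\cE_{11}-2\cE_{01}\cos\eta .
\]
Also $\dim E_1(\eta)\ge m-1$, so $\nu_j\le C_k\epsilon^3$ for $j<m$ by Lemma \ref{lem:order}. Now apply Proposition \ref{pr:rel} with $\capa(\omega)=\epsilon\capa(\theta)$.

(ii) By Lemma \ref{lem:an} and Rellich's theorem, $m$ branches analytic at $\epsilon=0$ issue from $\Lambda$. Any two of them coincide or are strictly ordered for small $\epsilon>0$. So each ordered eigenvalue equals one branch there. The degree is given by Proposition \ref{pr:rel} and Lemma \ref{lem:order}.

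(iii) The $j$th root of \eqref{Q} is a globally subanalytic function of $(\epsilon,\eta)\in[0,\epsilon_k]\times[0,2\pi]$ for small $\epsilon_k$. So are its minimum and maximum over $\eta$. A bounded globally subanalytic function of one variable has a convergent Puiseux expansion to the right of $0$; see \cite{vdD} for these facts. If $m=1$, Proposition \ref{pr:simple} shows that the derivative of $\Lambda_k^\epsilon$ with respect to $\cos\eta$ is $-2\kappa\cE_{01}\epsilon+O(\epsilon^2)$. This proves the second assertion.

(iv) Let $\varpi=(0,1)\times(0,\frac12)\times(-1,0)$. Then $\Lambda_2^0=\pi\tanh\pi$ is simple, and $U_2^0=c\cos(\pi x_1)\cosh\pi(x_3+1)$. By (iii) the upper endpoint of $\Upsilon_2^\epsilon$ is attained at $\eta=0$, where $f_2=2c\cosh\pi(x_3+1)$. A vertical translation of the disc $\theta$ by $t$ adds $(0,\kappa t)$ to $\mathbf d$ and changes nothing else in \eqref{second}. Since $f_2\partial_3f_2\neq0$ at $P$, we have $\Lambda_2^{(2)}(0)\ne0$ for all $t$ but one.
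\end{proof}

The first order coefficients in (i) are those of \cite{BRT}. With the increasing enumeration, the non-zero one belongs to the highest index of the group. Combining the two theorems, we can now sum the lengths of all bands.

\begin{theorem}\label{th:total}
Let $\alpha=1$, or let $\alpha=0$ and assume \eqref{T}. Then, as $\epsilon\to0$,
\[
\int_{\sigma^\epsilon}\frac{d\lambda}{(1+\lambda)^\alpha}
=4\pi\capa(\theta)\,\epsilon\sum_\Lambda\frac{|\cE_\Lambda(P^0,P^1)|}{(1+\Lambda)^\alpha}+o(\epsilon).
\]
The sum, taken over the distinct limit eigenvalues, is finite and positive.
\end{theorem}

\begin{proof}
Fix $M$ with $\Lambda_M^0<\Lambda_{M+1}^0$. By Theorem \ref{th:position}(i), the integral over the union of the first $M$ bands is
\[
\epsilon\sum_{\Lambda\le\Lambda_M^0}\frac{B_\Lambda-A_\Lambda}{(1+\Lambda)^\alpha}+O(\epsilon^2),\qquad B_\Lambda-A_\Lambda=4\kappa|\cE_\Lambda(P^0,P^1)| .
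\]
So the series converges by Theorem \ref{th:measure}. Its term with $\Lambda=0$ is positive, because $\cE_0=1/|\gamma|$.

We use the notation of the proof of Theorem \ref{th:measure}. By \eqref{HF}, the first $M$ terms on the left of \eqref{trace} add up to $\tau\sum_{k\le M}S_k+O(\tau^2)$. The remaining terms therefore add up to at most $\tau\sum_{k>M}S_k+O(\tau^2)$. For $\tau=C_*\capa(\theta)\epsilon$ this bounds the integral over the remaining bands, by \eqref{sandwich}. Divide by $\epsilon$, let $\epsilon\to0$, and then let $M\to\infty$.
\end{proof}

\begin{remark}
Theorem \ref{th:total} shows that the order $\capa(\omega)$ in Theorem \ref{th:measure} is sharp. Condition \eqref{T} is also necessary for the second inequality in \eqref{sum}. Indeed, that inequality and Fatou's lemma give $\sum_\Lambda B_\Lambda<\infty$, while $B_\Lambda\ge\kappa\cE_\Lambda(P^0,P^0)$.
\end{remark}

\subsection{Non-degeneracy of the bands}\label{sec:ac}

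We call $\lambda$ a \emph{flat value} if it is an eigenvalue of $\cA(\eta)$ for every $\eta$. If there is no flat value, then every band has positive length, and no analytic branch in the variable $\eta$ is constant. The spectrum of $\cA$ is then purely absolutely continuous \cite[Theorem XIII.86]{RS}.

We call the pair $(P,\theta)$ \emph{regular} if, for every admissible $\epsilon_*$ and every $L$, there are only finitely many $\epsilon\in(0,\epsilon_*]$ for which the aperture $P+\epsilon\theta$ produces a flat value in $[0,L]$. For a regular pair, each band has positive length for all but finitely many $\epsilon\in(0,\epsilon_*]$. Moreover, the whole spectrum is purely absolutely continuous for all but countably many such $\epsilon$.

\begin{theorem}\label{th:ac}
\begin{itemize}
\item[\rm(a)] For every container, every $P\in\cW$ and every bounded domain $\theta$, the pair $(P,\Psi(\theta))$ is regular for all $\Psi$ in a dense $G_\delta$ subset of $\cD$.
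\item[\rm(b)] If all limit eigenvalues are simple, then for almost every $P\in\cW$ the pair $(P,\theta)$ is regular for every $\theta$.
\item[\rm(c)] If $\varpi$ is invariant under $x_1\mapsto1-x_1$, then no aperture produces a flat value.
\end{itemize}
\end{theorem}

The proof rests on two lemmas. For fixed $P$, $\theta$ and an admissible $\epsilon_*$, Lemma \ref{lem:an} allows us to apply Rellich's theorem in the variable $\epsilon$ on the closed interval $[0,\epsilon_*]$, for each $\eta$. A branch $\lambda(\epsilon)$ for $\eta=0$ is called a \emph{flat branch} if $\lambda(\epsilon)$ is a flat value for all $\epsilon\in(0,\epsilon_*]$. Its initial value $\lambda(0)$ is a limit eigenvalue.

\begin{lemma}\label{lem:branch}
A branch for $\eta=0$ whose value is flat for infinitely many $\epsilon\in(0,\epsilon_*]$ is a flat branch. If $(P,\theta)$ is not regular, then a flat branch exists for some admissible $\epsilon_*$.
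\end{lemma}

\begin{proof}
Since $\|\phi_i;\cH\|^2\le1+\lambda_i$, formula \eqref{HF} gives $|\lambda_i'|\le C(1+\lambda_i)$ on $[0,\epsilon_*]$ for all branches. So for each $\eta$ only finitely many branches enter a given bounded interval.

Let $\lambda(\epsilon)$ be flat for infinitely many $\epsilon$, and fix $\eta$. Then $\lambda$ agrees with one of the branches for this $\eta$ at infinitely many points of $[0,\epsilon_*]$, and hence everywhere. This proves the first assertion. If infinitely many $\epsilon$ produce a flat value in $[0,L]$, then infinitely many of these values lie on one branch for $\eta=0$. This proves the second.
\end{proof}

The second lemma computes $c_\omega$ for a thin curved slit. It is a version of the classical slender body asymptotics. Let the interval $I$ be the projection of $\theta$ onto the $\xi_1$-axis. For a real $h\in C_0^\infty(\R)$ let $\cC$ be the graph of $h$ over $I$, with arc length $dl$. For $0<\delta\le1$ put
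\[
\Psi_\delta(\xi)=(\xi_1,\ h(\xi_1)+\delta\xi_2).
\]
The Jacobian is at least $\delta$ on the segment joining $\Psi_\delta$ to the identity, so $\Psi_\delta\in\cD$.

\begin{lemma}\label{lem:slit}
If $f$ is of class $C^1$ near $\overline\cC$, then
\[
\lim_{\delta\to0}|\log\delta|\,c_{\Psi_\delta(\theta)}[f]=\frac\pi2\int_\cC|f|^2\,dl .
\]
\end{lemma}

\begin{proof}
Let $\rho(x)$ be the distance from $x\in\R^3$ to $\{0\}\times\cC$. There is an $M$ with $\rho\le M\delta$ on $\{0\}\times\Psi_\delta(\theta)$. Let $\chi_\delta$ equal $1$ for $\rho\le M\delta$, equal $\log\rho/\log(M\delta)$ for $M\delta<\rho<1$, and vanish elsewhere. Let $\tilde f\in C_0^1(\R^3)$ extend $f$ from a neighbourhood of $\overline\cC$. Integration in tubular coordinates gives
\begin{gather*}
\|\tilde f\nabla\chi_\delta;L^2(\R^3)\|^2=\frac{2\pi}{|\log\delta|}\int_\cC|f|^2dl+O(|\log\delta|^{-2}),\\
\|\chi_\delta\nabla\tilde f;L^2(\R^3)\|^2=O(|\log\delta|^{-2}).
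\end{gather*}
Taking $Z=\tilde f\chi_\delta$ in \eqref{cmin} proves the upper bound.

For the lower bound let $g\in C_0^\infty(I)$. A partition of unity provides $\psi\in C_0^\infty(\theta)$ with $\int\psi(\xi_1,\xi_2)\,d\xi_2=g(\xi_1)$. Define $\varphi_\delta$ on $\Psi_\delta(\theta)$ by $\varphi_\delta(s)\,ds=\psi(\xi)\,d\xi$, $s=\Psi_\delta(\xi)$. Then
\[
\int f\overline{\varphi_\delta}\,ds\to\int_If(\xi_1,h(\xi_1))\overline{g(\xi_1)}\,d\xi_1,\qquad
v[\varphi_\delta]=\iint\frac{\psi(\zeta)\overline{\psi(\xi)}}{\pi D}\,d\xi\,d\zeta,
\]
where $D=|\Psi_\delta(\xi)-\Psi_\delta(\zeta)|$. Put $u=|\xi_1-\zeta_1|$, $t=\delta|\xi_2-\zeta_2|$ and $\ell=(1+h'(\xi_1)^2)^{1/2}$. Then $D\ge c(u+t)$ and $|D-\ell u|\le C(u^2+t)$. In the integral over $\zeta_1$, the region $u\le t$ therefore contributes $O(1)$, while for $u>t$ we have $D^{-1}=(\ell u)^{-1}+O(1+tu^{-2})$. Thus
\[
\int\frac{\psi(\zeta)}{D}\,d\zeta_1=\frac{2|\log t|}{\ell}\,\psi(\xi_1,\zeta_2)+O(1).
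\]
As $\log|\xi_2-\zeta_2|$ is locally integrable, we get
\[
v[\varphi_\delta]=\frac2\pi|\log\delta|\int_I\frac{|g|^2}{\ell}\,d\xi_1+O(1).
\]
Insert $\varphi_\delta$ into the definition of $c_{\Psi_\delta(\theta)}[f]$, let $\delta\to0$, and take the supremum over $g$. The result is $\frac\pi2\int_I|f(\xi_1,h(\xi_1))|^2\ell\,d\xi_1$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ac}]
(a) \emph{Step 1: reduction to a single shape.} Fix a limit eigenvalue $\Lambda=\Lambda_k^0=\dots=\Lambda_{k+m-1}^0$ of multiplicity $m$. With $Q$ from \eqref{Q}, put
\[
F(\epsilon,\Psi)=\prod_{j=1}^m\int_0^{2\pi}Q\big(\Lambda_{k+j-1}^\epsilon(0);\epsilon,\eta,\Psi\big)^2\,d\eta .
\]
This is the resultant of the polynomials $Q|_{\eta=0}$ and $\int Q^2d\eta$, so it is analytic near $\{0\}\times\cD$. For small $\epsilon>0$ it vanishes exactly when there is a flat value near $\Lambda$. Let $\mathcal Z_\Lambda$ be the set of common zeros of the analytic functions $\Psi\mapsto\partial_\epsilon^nF(0,\Psi)$, $n\ge0$.

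If a flat branch for $(P,\Psi(\theta))$ issues from $\Lambda$, then $\Psi\in\mathcal Z_\Lambda$. Conversely, let $\Psi\in\mathcal Z_\Lambda$. Then one of the $m$ branches issuing from $\Lambda$ is flat for infinitely many small $\epsilon$. By Lemma \ref{lem:branch} it is flat on all of $(0,\epsilon_*]$, for any admissible $\epsilon_*$.

Since $\cD$ is connected, the closed set $\mathcal Z_\Lambda$ is either nowhere dense or equal to $\cD$. By Baire's theorem and Lemma \ref{lem:branch}, it suffices to find, for each $\Lambda$, one map outside $\mathcal Z_\Lambda$.

\emph{Step 2: choice of a curve.} Let $T$ be a closed rectangle centred at the origin and containing $I\times[-2,2]$. Choose $\epsilon_*>0$ with $K:=P+\epsilon_*T\subset\cW$. Consider the column vectors
\[
\mathbf u_i(\xi)=\big(U_l^0(i,P+\epsilon_*\xi)\big)_{l=k}^{k+m-1},\qquad i=0,1,\quad \xi\in T.
\]
By Lemma \ref{lem:loc}, the components of each $\mathbf u_i$ are analytic and linearly independent on $I\times(-1,1)$. So $\det(\mathbf u_i(\xi^1),\dots,\mathbf u_i(\xi^m))$ is a non-trivial analytic function of $\xi^1,\dots,\xi^m\in I\times(-1,1)$. Choose points with distinct first coordinates at which both determinants are non-zero. Then the matrix $\sum_n\mathbf u_0(\xi^n)\mathbf u_1(\xi^n)^\top$ is invertible.

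Take a smooth graph in $I\times(-1,1)$ through these points. In a small neighbourhood of each point add oscillations of small amplitude and of the same very large length. The normalized arc length measure can thus be brought arbitrarily close, in the weak sense, to $m^{-1}\sum_n\delta_{\xi^n}$. We may therefore fix $h\in C_0^\infty(\R)$, $|h|<1$, such that
\[
\mathbf M=\int_\cC\mathbf u_0\mathbf u_1^\top\,dl\quad\text{is invertible.}
\]
The form $U\mapsto\int_\cC|J_\eta U(P+\epsilon_*\xi)|^2dl$ on $E$ has the matrix
\[
\mathbf H(\eta)=\mathbf H_0-e^{-i\eta}\mathbf M-e^{i\eta}\mathbf M^\top,
\]
with $\mathbf H_0$ independent of $\eta$. For any $\nu$, the coefficient of $e^{im\eta}$ in $\det(\mathbf H(\eta)-\nu)$ is $(-1)^m\det\mathbf M\ne0$. Hence no number is an eigenvalue of $\mathbf H(\eta)$ for all $\eta$.

\emph{Step 3: the thin slit.} Suppose that $\Psi_\delta\in\mathcal Z_\Lambda$ for all small $\delta$. For such $\delta$ we have $\Psi_\delta(\overline\theta)\subset T$, so $\epsilon_*$ is admissible. By Step 1 there is a flat branch $\lambda_\delta$ on $[0,\epsilon_*]$ with $\lambda_\delta(0)=\Lambda$.

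By Lemma \ref{lem:slit}, the apertures $P+\epsilon\Psi_\delta(\theta)\subset K$ have capacity $O(|\log\delta|^{-1})$, uniformly in $\epsilon\le\epsilon_*$. By \eqref{logsum}, for small $\delta$ the $m$ eigenvalues issuing from $\Lambda$ stay separated from the others for all these $\epsilon$ and all $\eta$. So, for every $\eta$, the number $\lambda_\delta(\epsilon_*)$ is one of $\Lambda^{\epsilon_*}_k(\eta),\dots,\Lambda^{\epsilon_*}_{k+m-1}(\eta)$.

Proposition \ref{pr:rel}, \eqref{scale} and Lemma \ref{lem:slit} show that
\[
\frac{2|\log\delta|}{\pi\epsilon_*}\big(\Lambda_{k+j-1}^{\epsilon_*}(\eta)-\Lambda\big)
\]
tends to the $j$th eigenvalue of $\mathbf H(\eta)$ as $\delta\to0$. Thus the numbers $2|\log\delta|(\lambda_\delta(\epsilon_*)-\Lambda)/(\pi\epsilon_*)$ are bounded, and any of their limit points is an eigenvalue of every $\mathbf H(\eta)$. This contradicts Step 2 and proves (a).

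\smallskip
(b) By Lemma \ref{lem:loc}, each product $U_k^0(0,\cdot)U_k^0(1,\cdot)$ is a non-trivial analytic function on $\cW$. For almost every $P$, none of them vanishes at $P$. Then, for any $\theta$ and $k$, Theorem \ref{th:position} shows that for small $\epsilon$ the only eigenvalue near $\Lambda_k^0$ is not constant in $\eta$. So there is no flat branch, and Lemma \ref{lem:branch} applies.

\smallskip
(c) Suppose that $\lambda$ is flat, and put $a_\lambda(U,V)=(\nabla U,\nabla V)_\varpi-\lambda(U,V)_\gamma$. For $\eta\in(0,\pi)$ let $t=\tan(\eta/2)$, and let $U_t\ne0$ solve \eqref{model} with the eigenvalue $\lambda$. The functions $U_t$ are linearly independent. Indeed, they extend quasi-periodically, with distinct multipliers $e^{i\eta}$, to harmonic functions on the connected set $\Pi$. A linear relation on $\varpi$ would persist on $\Pi$, and it is then trivial by the Vandermonde determinant.

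Write $U_t=U_t^++U_t^-$ with $U_t^\pm$ even and odd under $x_1\mapsto1-x_1$. Even and odd functions are $a_\lambda$-orthogonal. The condition $J_\eta U_t=0$ reads $U_t^-=-itU_t^+$ on $\{0\}\times\omega$. Hence, for $t'>0$, the function $U_{t'}^++(t/t')U_{t'}^-$ is a test function for $U_t$, and
\[
a_\lambda(U_t^+,U_{t'}^+)+\frac t{t'}\,a_\lambda(U_t^-,U_{t'}^-)=0 .
\]
Interchanging $t$ and $t'$ and conjugating gives the same identity with the factor $t'/t$. So for $t\ne t'$ both terms vanish, and $a_\lambda(U_t,U_{t'})=0$.

Since $H^1(\varpi)$ is separable, all but countably many $U_t$ are limits of other members of the family. For these, $a_\lambda(U_t,U_t)=0$ as well. On their infinite-dimensional span we thus have $\langle U,U\rangle=(1+\lambda)\|U;L^2(\gamma)\|^2$. This contradicts the compactness of the trace map.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFHL} Abatangelo, L., Felli, V., Hillairet, L., L\'ena, C., Spectral stability under removal of small capacity sets and applications to Aharonov--Bohm operators, J. Spectr. Theory 9, 379--427, 2019.

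\bibitem{ALM} Abatangelo, L., L\'ena, C., Musolino, P., Ramification of multiple eigenvalues for the Dirichlet-Laplacian in perforated domains, J. Funct. Anal. 283, 109718, 2022; corrigendum, arXiv:2606.03996.

\bibitem{BRT} Bakharev, F.L., Ruotsalainen, K., Taskinen, J., Spectral gaps for the linear surface wave model in periodic channels, Quart. J. Mech. Appl. Math. 67, 343--362, 2014. Theorem numbers refer to arXiv:1212.6615.

\bibitem{Bo} Borisov, D., On band spectrum of Schr\"odinger operator in periodic system of domains coupled by small windows, arXiv:1312.7534.

\bibitem{CCNT} Cancedda, A., Chiad\`o Piat, V., Nazarov, S.A., Taskinen, J., Spectral gaps for the linear water-wave problem in a channel with thin structures, Math. Nachr. 295, 657--682, 2022.

\bibitem{CNR} Chiad\`o Piat, V., Nazarov, S.A., Ruotsalainen, K., Spectral gaps for water waves above a corrugated bottom, Proc. R. Soc. A 469, 20120545, 2013.

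\bibitem{CGLS} Craig, W., Gazeau, M., Lacave, C., Sulem, C., Bloch theory and spectral gaps for linearized water waves, arXiv:1706.07417.

\bibitem{vdD} van den Dries, L., A generalization of the Tarski--Seidenberg theorem, and some nondefinability results, Bull. Amer. Math. Soc. 15, 189--193, 1986.

\bibitem{Fr} Friedlander, L., On the spectrum of a class of second order periodic elliptic differential operators, Comm. Math. Phys. 229, 49--55, 2002; Absolute continuity of the spectra of periodic waveguides, Contemp. Math. 339, 37--42, 2003.

\bibitem{FH} Fu, X., Huang, Z., Absence of flat bands for generic periodic tensors, arXiv:2612.10563.

\bibitem{JK} Jerison, D.S., Kenig, C.E., The Neumann problem on Lipschitz domains, Bull. Amer. Math. Soc. 4, 203--207, 1981.

\bibitem{Ka} Kato, T., Perturbation Theory for Linear Operators, Springer, Berlin, 1995.

\bibitem{Ku} Kuchment, P., An overview of periodic elliptic operators, Bull. Amer. Math. Soc. 53, 343--414, 2016.

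\bibitem{LMS} Lacave, C., M\'enard, M., Sulem, C., Bloch-Floquet band gaps for water waves over a periodic bottom, arXiv:2403.00114.

\bibitem{La} Lanza de Cristoforis, M., Simple Neumann eigenvalues for the Laplace operator in a domain with a small hole. A functional analytic approach, Rev. Mat. Complut. 25, 369--412, 2012.

\bibitem{Mi} Mitrea, D., The method of layer potentials for non-smooth domains with arbitrary topology, Integral Equations Operator Theory 29, 320--338, 1997.

\bibitem{Na} Nazarov, S.A., Opening gaps in the spectrum of the water-wave problem in a periodic channel, Comput. Math. Math. Phys. 50, 1038--1054, 2010.

\bibitem{NT} Nazarov, S.A., Taskinen, J., Band-gap structure of the spectrum of the water-wave problem in a shallow canal with a periodic family of deep pools, arXiv:2008.13552.

\bibitem{RS} Reed, M., Simon, B., Methods of Modern Mathematical Physics IV: Analysis of Operators, Academic Press, New York, 1978.

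\bibitem{St} Stein, E.M., Harmonic Analysis, Princeton University Press, Princeton, 1993.

\end{thebibliography}
\end{document}
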